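# The Baire Category of Regular Sets of Infinite Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Baire category quantifier, "for comeagre many sets $X$", can be effectively eliminated from monadic second-order logic over the infinite binary tree. Rabin's decidability theorem therefore extends to the logic with this quantifier, which answers a question of Mio, Skrzypczak, and Michalewski. The elimination also works when category is taken inside an arbitrary definable subspace. For a single regular set of trees we prove more. It is comeagre if and only if it contains all trees in which every finite pattern occurs infinitely often on every branch, and deciding this for a given alternating parity automaton is EXP-complete. As a consequence, we determine the probability measures on trees for which a regular set is null exactly when it is meagre.

## 1. Introduction

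There are two classical ways to say that a property holds for almost every infinite object: it may have measure one, or it may be comeagre. For regular sets of infinite words they agree, by a theorem of Staiger [16]. For regular sets of infinite trees they do not [10]. The question of what a typical tree satisfies thus splits into two algorithmic problems.

Each of them has a stronger form, in which "for almost all $X$" becomes a quantifier that can be nested with those of monadic second-order logic (MSO). The measure of a regular set of trees is now known to be computable [12], but the measure quantifier makes MSO undecidable, even over words [11]. For category, both forms of the problem were left open in [11]. We solve both.

**Related work.** Measures of regular tree languages were computed for deterministic automata by Chen et al. [4] and for game automata by Michalewski and Mio [10]. Przybyłko and Skrzypczak [14] handled non-deterministic safety automata by following the distribution of the set of accepting states along a fixpoint iteration. Their method was extended to weak MSO in [13], and to full MSO by Niwiński, Parys, and Skrzypczak [12].

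The elimination of the category quantifier over trees was announced by Michalewski and Mio [9]. Mio, Skrzypczak, and Michalewski [11] reported an error in that proof and recovered the result for words and for game automata. To our knowledge, game automata have remained the largest class of tree automata for which the category of the language could be determined. Among other extensions of MSO over trees, cardinality quantifiers can be eliminated [3], whereas index quantifiers give an undecidable logic [8]. For words, Finkel [5] proved that every regular set agrees with a regular open set outside a regular meagre set.

We use two ideas from the probabilistic setting. From [12] we take the idea of storing all levels of a nested fixpoint in one finite-valued variable, and the iteration in Lemma 6.3 is modelled on theirs. Johnson, Podder, and Skerman [6], following Aldous and Bandyopadhyay [1], study measurable solutions of bottom-up recursions on random trees and show that such a solution is determined by its distribution. Lemma 4.4 is a counterpart of this for category.

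**Our contribution.** We prove the following.

1. The category quantifier can be effectively eliminated from MSO over the binary tree, so the extended logic is decidable (Theorem 4.1).
2. The same holds for category relative to any MSO-definable subspace, which may depend on parameters (Theorem 5.1).
3. Every regular set agrees with a regular open set on all trees in which a certain finite pattern recurs on every branch (Theorem 6.1). This gives the exact extent of Staiger's theorem for trees (Corollary 6.4).
4. Meagreness and comeagreness are EXP-complete for alternating parity automata (Theorem 7.1).

**Organisation of the paper.** Section 2 fixes the notation, and Section 3 shows why the method used for measure does not carry over. Sections 4 to 7 prove the four results in the order above. Section 8 lists some remaining questions.

## 2. Preliminaries

We refer to [17] for automata and logic, and to [7] for topology.

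**Trees and prefixes.** A *tree* over a finite alphabet $\Gamma$ is a function $t\colon\{0,1\}^*\to\Gamma$. The set of these trees is $\mathcal T_\Gamma$. The root is $\varepsilon$, the subtree of $t$ at a node $v$ is $t.v$, and $a(t_0,t_1)$ is the tree with root label $a$ and immediate subtrees $t_0,t_1$. We identify $\mathcal T_{\Sigma\times\Gamma}$ with $\mathcal T_\Sigma\times\mathcal T_\Gamma$. The *section* of $L\subseteq\mathcal T_{\Sigma\times\Gamma}$ at $s$ is $L_s=\{t\mid (s,t)\in L\}$.

A *prefix* is a finite term built from a constant $\Box$ and binary symbols $a\in\Gamma$. The positions of $\Box$ are its *ports*. The *base set* $\mathbb B_p$ consists of the trees obtained by plugging arbitrary trees into the ports of $p$. If $r$ is a prefix or a tree, then $p\cdot r$ is obtained by plugging $r$ into every port. For $p\ne\Box$ we put $p^\omega=p\cdot p\cdots$.

**Automata.** An *alternating parity automaton* $\mathcal A$ has a finite set of states $Q$, an initial state $q_I$, and priorities $\Omega\colon Q\to\{1,\dots,d\}$, where we may assume $d\le|Q|+1$. For each letter $a$ it has a monotone map $\delta_a\colon\mathcal P(Q)^2\to\mathcal P(Q)$, given by positive Boolean formulae.

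The acceptance game on a tree $u$ has positions $(v,q)$. At such a position Eve chooses $(R_0,R_1)$ with $q\in\delta_{u(v)}(R_0,R_1)$. Adam then chooses $j\in\{0,1\}$ and $q'\in R_j$, and the play moves to $(vj,q')$. A player who cannot move loses. Eve wins an infinite play if the greatest priority seen infinitely often is even. Such games are determined.

We write $\mathrm{type}(u)$ for the set of states $q$ such that Eve wins from $(\varepsilon,q)$, and put $\mathrm L(\mathcal A)=\{u\mid q_I\in\mathrm{type}(u)\}$. Sets of this form are *regular*. They are effectively the same as the MSO-definable sets and the languages of non-deterministic parity automata, and the MSO theory of the tree is decidable [15, 17]. In formulae we quantify over labellings by finite sets, coded as tuples of sets of nodes.

**Algebras.** An *algebra* over an alphabet is a finite set $C$ with an operation $a^C\colon C^2\to C$ for each letter $a$. A *run* of $C$ on a tree $u$ is any labelling $\rho$ of the nodes such that
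$$\rho(v)=u(v)^C\big(\rho(v0),\rho(v1)\big)\quad\text{for all }v.$$
For instance, $\mathcal P(Q)$ with the operations $\delta_a$ is an algebra, and $v\mapsto\mathrm{type}(u.v)$ is one of its runs.

**Topology and category.** The base sets generate a compact metrisable topology on $\mathcal T_\Gamma$. A set is *meagre* if it is a countable union of nowhere dense sets, and *comeagre* if its complement is meagre. A statement about $t$ holds *generically* if it holds on a comeagre set. A set has the *Baire property* if it differs from an open set by a meagre set. A function into a finite set is *Baire measurable* if its fibres have the Baire property. We use two standard facts [7, Section 8].

- **(B1)** In a non-empty closed subspace of $\mathcal T_\Gamma$, non-empty open sets are non-meagre. The sets with the Baire property form a $\sigma$-algebra. Each non-meagre one is comeagre in some non-empty open set, so a disjoint family of non-meagre ones is countable.
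- **(B2)** A set is meagre if and only if its preimage under $t\mapsto t.v$ is meagre, and these preimages preserve the Baire property. If a non-meagre set $A_w$ with the Baire property is given for each port $w$ of $p$, then $\{t\in\mathbb B_p\mid t.w\in A_w\text{ for all ports }w\}$ is non-meagre.

The logic $\mathrm{MSO}+\forall^*$ extends MSO by formulae $\forall^*X.\,\varphi$. Such a formula holds if the sets $X$ satisfying $\varphi$ form a comeagre subset of $\mathcal T_{\{0,1\}}$. The following problems are raised in [11].

**Problem 2.1.** Is it decidable whether a given regular set of trees is comeagre?

**Problem 2.2.** Is the $\mathrm{MSO}+\forall^*$ theory of the binary tree decidable?

## 3. Simple examples

**Example 3.1.** Over $\{a,b,c\}$, consider the trees that have a branch without the letter $c$. This set has uniform measure $1/2$ [14, Example 3.2]. It is nevertheless nowhere dense, because it is disjoint from $\mathbb B_{p\cdot c(\Box,\Box)}$ for every $p$.

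The algorithms for measure represent a finite-valued function of the tree by its distribution. The natural substitute for category is the set of values taken on a non-meagre set. It has two defects.

**Example 3.2.** Let $f_n(t)$ be the truth value of "$a$ occurs at depth at most $n$", and let $g_n(t)$ be that of "the root is labelled $a$". Over $\{a,b\}$, each of these functions takes both values on non-meagre sets, and both sequences are non-decreasing. Yet $\sup_n f_n$ is generically true, while $\sup_n g_n$ is not. So, unlike distributions, the sets of non-meagre values do not determine what happens in the limit.

**Example 3.3.** Over $\{0,1\}$, consider the recursion
$$x(t)=t(\varepsilon)+x(t.0)+x(t.1)\pmod 2.$$
The set of values $\{0,1\}$ is reproduced by this rule, but there is no Baire measurable solution $x$. Indeed, changing the root label changes $x$, so both values would be non-meagre. By (B2), both would then be non-meagre in every base set, contradicting (B1).

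We avoid the first defect by working only with exact solutions of recursions, never with their approximations. We remove the second by characterising the sets of values that come from Baire measurable solutions.

## 4. Elimination of the category quantifier

**Theorem 4.1.** *Given a regular set $L\subseteq\mathcal T_{\Sigma\times\Gamma}$, one can compute an MSO formula defining $\{s\mid L_s\text{ is comeagre}\}$. Consequently, over the binary tree, every formula of $\mathrm{MSO}+\forall^*$ is effectively equivalent to an MSO formula, and the $\mathrm{MSO}+\forall^*$ theory is decidable.*

We first describe the winning region of the acceptance game by a recursion that quantifies only over runs of algebras. We then show that, when $t$ is generic, a run on $(s,t)$ can be represented by a labelling of $s$ alone. This lets us carry out the recursion in MSO over $s$.

### 4.1. Partial solutions of the acceptance game

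Fix an automaton $\mathcal A$ and an input tree $u$. A *valuation* is a map $Y\colon\{0,1\}^*\to\mathcal P(Q)$, which we also view as a set of positions. Let $Q_{\le i}$ be the set of states of priority at most $i$, and define $Q_{<i}$, $Q_{\ge i}$, $Q_{>i}$ likewise. For $0\le i\le d$ put
$$\Delta_i(Y)(v)=\big(\delta_{u(v)}(Y(v0),Y(v1))\cap Q_{\le i}\big)\cup\big(Y(v)\cap Q_{>i}\big).$$

The *$i$-game for $Y$* is the acceptance game stopped at the first position, possibly the initial one, whose state is in $Q_{>i}$. Eve wins a stopped play if its last position is in $Y$. Let $H_i(Y)$ be her winning region in this game.

Thus $H_0(Y)=Y$ and $H_d(Y)(v)=\mathrm{type}(u.v)$. Both $\Delta_i$ and $H_i$ are monotone, and their values at $v$ depend only on the restrictions of $u$ and $Y$ to the subtree at $v$. The valuation $H_i(Y)$ agrees with $Y$ on $Q_{>i}$ and depends only on that part of $Y$, so $H_iH_i=H_i$. Unfolding one round of the game gives $\Delta_iH_i=H_i$.

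For $i\ge1$, an *$i$-candidate for $Y$* is a valuation $Z$ that agrees with $Y$ on $Q_{>i}$ and satisfies
$$\Delta_i(Z)=Z\qquad\text{and}\qquad H_{i-1}(Z)=Z.$$
The next lemma is a form of the usual fixpoint description of parity games [2].

**Lemma 4.2.** *The valuation $H_i(Y)$ is the greatest $i$-candidate for $Y$ if $i$ is even, and the least one if $i$ is odd.*

*Proof.* Let $M=H_i(Y)$. We know that $\Delta_i(M)=M$. A winning strategy of either player in the $i$-game for $Y$ keeps the play in that player's winning region. Hence it also wins the $(i-1)$-game for $M$. By determinacy $H_{i-1}(M)=M$, so $M$ is a candidate.

Let $Z$ be a candidate and let $i$ be even. Eve wins the $i$-game from every position in $Z$ as follows. At $(v,q)\in Z$ of priority $i$ she plays $(Z(v0),Z(v1))$, which is legal because $\Delta_i(Z)=Z$. From a position in $Z$ of smaller priority she follows a winning strategy of the $(i-1)$-game for $Z$ until that game stops, which can only happen in $Z$.

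She is never stuck. If the $i$-game stops, then it stops in $Z$, and hence in $Y$. An infinite play either sees $i$ infinitely often or eventually follows a single winning strategy. Thus $Z\subseteq M$.

If $i$ is odd, Adam wins from the complement of $Z$ in the same way. At $(v,q)\notin Z$ of priority $i$, monotonicity of $\delta_{u(v)}$ shows that every legal move $(R_0,R_1)$ has $R_j\not\subseteq Z(vj)$ for some $j$, so he can stay outside $Z$. Thus $M\subseteq Z$. ∎

From now on $\mathcal A$ recognises $L$, a tree $s\in\mathcal T_\Sigma$ is fixed, and the operators are evaluated on $u=(s,t)$ for varying $t$. Regular sets are known to have the Baire property (see [11]). We prove the variant that we need.

**Lemma 4.3.** *Let $F\subseteq\mathcal T_\Gamma$ be non-empty and closed. Let $(Y^t)_{t\in F}$ be valuations such that $t\mapsto Y^t(v)$ is Baire measurable on $F$ for every $v$. Then so is $t\mapsto H_i(Y^t)(v)$. In particular, $L_s\cap F$ has the Baire property in $F$.*

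*Proof.* We use induction on $i$, the case $i=0$ being trivial. The map $\Phi=H_{i-1}\Delta_i$ is monotone on the complete lattice of valuations that agree with $Y^t$ on $Q_{>i}$.

Its fixpoints are exactly the $i$-candidates. Candidates are clearly fixpoints. Conversely, if $Z=\Phi(Z)$, then $H_{i-1}(Z)=Z$ and hence $\Delta_{i-1}(Z)=Z$. Moreover, $Z$ agrees with $\Delta_i(Z)$ on the states of priority $i$, because $H_{i-1}$ does not change them.

Iterate $\Phi$ transfinitely, starting from the least element if $i$ is odd and from the greatest if $i$ is even. By the induction hypothesis, every countable stage is Baire measurable in $t$ at each node.

For a fixed position and $\alpha<\omega_1$, consider the set of $t$ for which the membership of that position changes between stages $\alpha$ and $\alpha+1$. These sets are disjoint, so by (B1) only countably many are non-meagre. There are countably many positions, so some countable stage is generically a fixpoint. By Lemma 4.2, that stage generically equals $H_i(Y^t)$. ∎

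### 4.2. Generic runs and their spectra

A *profile* with values in a finite set $C$ is a family $X=(X_v)_{v\in\{0,1\}^*}$ of Baire measurable functions $X_v\colon\mathcal T_\Gamma\to C$. It assigns to each tree $t$ the labelling
$$X[t](v)=X_v(t.v).$$
The *spectrum* of $X$ is the labelling
$$S_X(v)=\{c\in C\mid X_v^{-1}(c)\text{ is non-meagre}\}.$$
If $C$ is an algebra over $\Sigma\times\Gamma$, we call $X$ a *generic run* when $X[t]$ is generically a run of $C$ on $(s,t)$.

Note that if $Y$ is a profile with values in $\mathcal P(Q)$, then there is a profile $Z$ with $Z[t]=H_i(Y[t])$ for all $t$. Indeed, the value at $v$ depends only on $t.v$, and Lemma 4.3 applied to the parameter $s.v$ shows that this dependence is Baire measurable.

Let $S\colon\{0,1\}^*\to\mathcal P(C)$ be any labelling. Place a prefix $p$ at the node $v$, give each port $w$ any value from $S(vw)$, and evaluate upwards. We write $p_v(S)$ for the set of possible results. Formally, $\Box_v(S)=S(v)$ and
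$$a(p,p')_v(S)=\big\{(s(v),a)^C(c,c')\ \big|\ c\in p_{v0}(S),\ c'\in p'_{v1}(S)\big\}.$$
We say that $S$ is *synchronised* if, for every node $v$:

- **(S1)** $S(v)\neq\emptyset$, and $a(\Box,\Box)_v(S)\subseteq S(v)$ for all $a\in\Gamma$;
- **(S2)** for every $c\in S(v)$ there is a prefix $p$ with $p_v(S)=\{c\}$.

This is an MSO property of $(s,S)$. A prefix placed at $v$ is a labelled finite set of nodes, and its evaluations are labellings by $C$ subject to local conditions.

**Lemma 4.4.** *A labelling is the spectrum of a generic run of $C$ if and only if it is synchronised. If two generic runs $X,X'$ have the same spectrum, then $X_v=X'_v$ generically, for every $v$.*

*Proof.* Let $X$ be a generic run with spectrum $S$. We claim that
$$p_v(S)=\{c\mid X_v^{-1}(c)\cap\mathbb B_p\text{ is non-meagre}\}.\tag{1}$$
For generic $t\in\mathbb B_p$, the value $X_v(t)$ results from evaluating $p$ at $v$ on the values $X_{vw}(t.w)$ at the ports $w$, and these values lie in $S(vw)$. This gives the inclusion $\supseteq$. By (B2), every choice of values from the sets $S(vw)$ occurs on a non-meagre subset of $\mathbb B_p$. This gives $\subseteq$.

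The set $S(v)$ is non-empty because $C$ is finite, and the rest of (S1) follows from (1). If $c\in S(v)$, then $X_v^{-1}(c)$ is comeagre in some $\mathbb B_p$, and (1) gives (S2).

By (B1), the base sets on which $X_v$ is generically constant have dense union. By (1), these base sets and the corresponding constants are determined by $S$. This proves uniqueness.

Conversely, let $S$ be synchronised. By (S1), if $p'$ is obtained by plugging prefixes into the ports of $p$, then $\emptyset\ne p'_v(S)\subseteq p_v(S)$. Put $X_v(t)=c$ whenever $t\in\mathbb B_p$ for some $p$ with $p_v(S)=\{c\}$. This is unambiguous, since two prefixes of the same tree have a common extension.

By applying (S2) at each port, we can extend any prefix to one that has a single result. Hence $X_v$ is defined on a dense open set. It is continuous there, and by (S1) and (S2) it takes exactly the values in $S(v)$. Extend it arbitrarily to $\mathcal T_\Gamma$. Then $X$ is a profile with spectrum $S$.

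Finally, if $p_0$ defines $X_{v0}(t_0)=c_0$ and $p_1$ defines $X_{v1}(t_1)=c_1$, then $a(p_0,p_1)$ defines $X_v(a(t_0,t_1))=(s(v),a)^C(c_0,c_1)$. So $X$ is a generic run. ∎

### 4.3. The formula

Let $C$ be an algebra, let $o\colon C\to\mathcal P(Q)$ be any map, and let $i\ge1$. We define an algebra $C'$ on the set $C\times\mathcal P(Q)$. For a letter $b$, its operation sends $(c_0,R_0)$ and $(c_1,R_1)$ to $(c,R)$, where
$$c=b^C(c_0,c_1),\qquad R=\big(\delta_b(R_0,R_1)\cap Q_{\le i}\big)\cup\big(o(c)\cap Q_{>i}\big).\tag{2}$$
Put $o'(c,R)=R$. The runs of $C'$ are exactly the pairs $(\rho,Z)$ in which $\rho$ is a run of $C$, the valuation $Z$ agrees with $o\circ\rho$ on $Q_{>i}$, and $\Delta_i(Z)=Z$.

**Lemma 4.5.** *Given $C$, $o$, and $0\le i\le d$, one can construct an MSO formula $\theta_i^{C,o}(s,S)$ with the following property. For every $s$ and every generic run $X$ of $C$ over $s$, the formula $\theta_i^{C,o}(s,S_X)$ holds if and only if $o\circ X[t]$ is generically a fixpoint of $H_i$.*

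*Proof.* We use induction on $i$, for all $C$ and $o$ at once. For $i=0$ take the formula *true*.

Let $i\ge1$. Call a labelling $T\colon\{0,1\}^*\to\mathcal P(C')$ an *extension* of $S$ if:

- $T$ is synchronised;
- the projection of $T(v)$ to $C$ equals $S(v)$ for every $v$;
- $\theta_{i-1}^{C',o'}(s,T)$ holds.

This is an MSO condition. Let $X$ be a generic run of $C$, and write $Y[t]=o\circ X[t]$. We claim that the extensions of $S_X$ are exactly the spectra of those profiles $(X,Z)$ for which $Z[t]$ is generically an $i$-candidate for $Y[t]$.

Such a profile is a generic run of $C'$. Its spectrum is synchronised by Lemma 4.4, projects onto $S_X$ because $C'$ is finite, and satisfies $\theta_{i-1}^{C',o'}$ by induction.

Conversely, by Lemma 4.4, an extension is the spectrum of a generic run $(X',Z)$ of $C'$. Then $X'$ is a generic run of $C$ with spectrum $S_X$, so by uniqueness we may replace $X'$ by $X$. The induction hypothesis gives $H_{i-1}(Z[t])=Z[t]$ generically, and (2) gives the other conditions on a candidate. This proves the claim.

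Suppose that $i$ is even. Let $\theta_i^{C,o}(s,S)$ state that:

- **(a)** some extension $T$ of $S$ has $R=o(c)$ for all $v$ and all $(c,R)\in T(v)$;
- **(b)** every extension $T$ of $S$ has $R\subseteq o(c)$ for all $v$ and all $(c,R)\in T(v)$.

There are countably many nodes. Hence, by the claim, (a) says that $Y[t]$ is generically an $i$-candidate for itself. Condition (b) says that $Z[t]\subseteq Y[t]$ generically, for every profile $Z$ that is generically such a candidate.

If $Y[t]=H_i(Y[t])$ generically, then both conditions hold by Lemma 4.2. Conversely, (a) and Lemma 4.2 give $Y[t]\subseteq H_i(Y[t])$ generically. Condition (b), applied to the profile $Z[t]=H_i(Y[t])$, gives the opposite inclusion.

For odd $i$, reverse the inclusions in (b) and in this argument. ∎

*Proof of Theorem 4.1.* Take $C=\mathcal P(Q)$ with the operations $\delta_b$, and let $o$ be the identity. By Lemma 4.3, the functions $W_v(t)=\mathrm{type}(s.v,t)$ form a generic run. The valuation $W[t]$ is the only fixpoint of $H_d$. By Lemmas 4.4 and 4.5, $S_W$ is therefore the only synchronised labelling that satisfies $\theta_d^{C,o}$. Hence $L_s$ is comeagre if and only if
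$$\exists S.\ \big(S\text{ is synchronised}\big)\ \wedge\ \theta_d^{C,o}(s,S)\ \wedge\ \big(q_I\in R\text{ for all }R\in S(\varepsilon)\big).$$

In a formula of $\mathrm{MSO}+\forall^*$ we eliminate the category quantifiers from the innermost outwards. At each step $\Gamma=\{0,1\}$, and $s$ codes the remaining free variables, with nodes represented by singletons. Decidability follows from Rabin's theorem. ∎

This solves Problems 2.1 and 2.2.

## 5. Category inside a regular subspace

The behaviours of a given system usually form a meagre set of trees, so it is natural to ask what is typical among those behaviours. This relative form of the quantifier can also be eliminated.

**Theorem 5.1.** *Given regular sets $K,L\subseteq\mathcal T_{\Sigma\times\Gamma}$, one can compute an MSO formula defining*
$$\{s\mid L_s\cap K_s\text{ is meagre in the subspace }K_s\}.$$

We construct a definable map from a full space of trees to the closure of $K_s$ that preserves category, and then apply Theorem 4.1.

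Fix $s$ and a non-deterministic parity automaton for $K$, with states $Q$ and initial state $q_I$. Let $F_{v,q}$ be the closure of the set of $t$ such that $(s.v,t)$ is accepted from $q$. Closure commutes with finite unions and products, so
$$F_{v,q}=\bigcup a(F_{v0,q_0},F_{v1,q_1}),\tag{3}$$
where the union ranges over the transitions $(q,(s(v),a),q_0,q_1)$.

Put $\tau_v(t)=\{q\mid t\in F_{v,q}\}$. For $P\subseteq\mathcal P(Q)$, let $O_{v,P}$ be the interior of $\tau_v^{-1}(P)$. Let $J$ be the finite set of pairs $j=(q,P)$, and define the *cells*
$$E_{v,j}=F_{v,q}\cap O_{v,P}.$$
A triple $(a,j_0,j_1)$ is a *move at $(v,j)$* if its *box* $a(E_{v0,j_0},E_{v1,j_1})$ is a non-empty, relatively open subset of $E_{v,j}$.

**Lemma 5.2.** *The boxes of the moves at $(v,j)$ have dense union in $E_{v,j}$.*

*Proof.* Let $j=(q,P)$. The union (3) is finite and its members are closed. Hence their relative interiors have dense union in $F_{v,q}$, and so also in its relatively open subset $E_{v,j}$. It suffices to cover a tree $t\in E_{v,j}$ that lies in the relative interior of one member $B=a(F_{v0,q_0},F_{v1,q_1})$.

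Choose open sets $U_0,U_1$ such that
$$t\in a(U_0,U_1)\subseteq O_{v,P}\qquad\text{and}\qquad a(U_0,U_1)\cap F_{v,q}\subseteq B.$$
Put $P_k=\tau_{vk}(U_k)$ for $k=0,1$. The open set $U=a(O_{v0,P_0},O_{v1,P_1})$ contains $a(U_0,U_1)$.

By (3), membership of a tree $a(x_0,x_1)$ in each of $\tau_v^{-1}(P)$, $F_{v,q}$, and $B$ depends only on the pair $(\tau_{v0}(x_0),\tau_{v1}(x_1))$. Every such pair realised in $U$ is realised in $a(U_0,U_1)$. Hence $U\subseteq\tau_v^{-1}(P)$ and $U\cap F_{v,q}\subseteq B$. As $U$ is open, we get $U\subseteq O_{v,P}$, and therefore
$$t\in U\cap E_{v,j}=U\cap B=a\big(E_{v0,(q_0,P_0)},E_{v1,(q_1,P_1)}\big).$$
This is the box of a move. ∎

Suppose that $K_s\ne\emptyset$, and let $F=F_{\varepsilon,q_I}$ be its closure. Fix a linear order on $\Lambda=\Gamma\times J\times J$. A tree $x\in\mathcal T_\Lambda$ determines indices $j(v)\in J$ and a tree $\pi_s(x)\in\mathcal T_\Gamma$, from the root downwards, as follows.

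Start with $j(\varepsilon)=(q_I,\mathcal P(Q))$, whose cell is $F$. At a node $v$, select $x(v)$ if it is a move at $(v,j(v))$, and the least move otherwise. If $(a,j_0,j_1)$ is selected, put $\pi_s(x)(v)=a$, $j(v0)=j_0$, and $j(v1)=j_1$. All cells reached are non-empty, so a move always exists by Lemma 5.2. The map $\pi_s$ is continuous.

**Lemma 5.3.** *A set $N\subseteq F$ with the Baire property in $F$ is meagre in $F$ if and only if $\pi_s^{-1}(N)$ is meagre in $\mathcal T_\Lambda$.*

*Proof.* Let $A_n(x)$ be the set of trees that agree with $\pi_s(x)$ at depths less than $n$ and whose subtree at each node $v$ of depth $n$ lies in $E_{v,j(v)}$. By induction, these sets decrease with $n$ and are non-empty and open in $F$. Since $F$ is closed, $\pi_s(x)\in F$.

Let $m\ge n$, and let $x'$ range over the trees that agree with $x$ at depths less than $n$. Applying Lemma 5.2 level by level shows that the sets $A_m(x')$ have dense union in $A_n(x)$.

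Let $U$ be open in $F$, and suppose that it meets $A_n(x)$. Then $U\cap A_n(x)$ contains a non-empty set $F\cap\mathbb B_p$ with all ports of $p$ at one depth $m\ge n$. Some $A_m(x')$ as above meets this set, and then $\pi_s(x')\in F\cap\mathbb B_p\subseteq U$.

It follows that preimages of non-empty open subsets of $F$ are non-empty (take $n=0$), and that preimages of dense open subsets are dense and open. So meagre sets have meagre preimages. If $N$ is not meagre, it is comeagre in some non-empty open $U$. Then $\pi_s^{-1}(N)$ is comeagre in the non-empty open set $\pi_s^{-1}(U)$. ∎

*Proof of Theorem 5.1.* The case $K_s=\emptyset$ is MSO-definable, so assume otherwise. A subset of $K_s$ is nowhere dense in $K_s$ exactly when it is nowhere dense in its closure $F$. By Lemmas 4.3 and 5.3, we therefore need to express that $\pi_s^{-1}(L_s\cap K_s)$ is meagre.

Closures, interiors, and relative openness of definable sets are expressible in MSO, by quantifying over the finite sets of nodes on which two trees must agree. Hence, for each $j$ and each triple, being a move at $(v,j)$ is an MSO property of $s$ and $v$. So the relation $\{(s,x)\mid \pi_s(x)\in L_s\cap K_s\}$ is effectively regular. Apply Theorem 4.1 to its complement. ∎

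## 6. Generic trees and measure

We now consider automata over $\Gamma$, without parameters. For a prefix $p$, let $G_p$ be the set of trees $t$ in which every branch contains infinitely many nodes $v$ with $t.v\in\mathbb B_p$. A tree is *rich* if it belongs to every $G_p$. This is a tree version of the rich words of [16]. For comparison, a uniformly random tree contains every prefix somewhere below every node [14, Lemma 3.1], but Example 3.1 shows that it need not be rich.

**Theorem 6.1.** *Given a regular set $L\subseteq\mathcal T_\Gamma$, one can compute a prefix $e\ne\Box$ and a regular open set $U$ such that $L\cap G_e=U\cap G_e$ and the following conditions are equivalent:*

1. *$L$ is comeagre;*
2. *$L$ contains $G_e$;*
3. *$L$ contains every rich tree.*

*The same equivalences hold for the complement of $L$, with the same $e$.*

We start with some properties of the sets $G_p$. They are regular, and $G_{p\cdot r}\subseteq G_p\cap G_r$. A tree $a(t_0,t_1)$ belongs to $G_p$ if and only if both $t_0$ and $t_1$ do.

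By König's lemma, $t\in G_p$ if and only if, for every $n$, we have $t\in\mathbb B_{r\cdot p}$ for some prefix $r$ whose ports all have depth at least $n$. Thus $G_p$ is a countable intersection of dense open sets, and the rich trees form a comeagre set.

Call a function from $\mathcal T_\Gamma$ to a finite set *tame* if its restriction to some $G_p$ is continuous. Finitely many tame functions are continuous on a common $G_p$. We write $f[t](v)=f(t.v)$.

A *homomorphism* into an algebra $C$ is a map $h\colon\mathcal T_\Gamma\to C$ with $h(a(t_0,t_1))=a^C(h(t_0),h(t_1))$. Let $p^C(c)$ be the value of the prefix $p$ with $c$ at every port. Then $h(p\cdot t)=p^C(h(t))$ and $(p\cdot r)^C=p^C\circ r^C$.

**Lemma 6.2.**

1. *A homomorphism that is constant on some set $\mathbb B_r\cap G_p$ is tame.*
2. *If two homomorphisms into the same algebra are continuous on $G_p$ and agree on one tree in $G_p$, then they agree on all of $G_p$.*

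*Proof.* For the first item, let $c$ be the constant. Every tree in $G_{r\cdot p}$ lies in some set $\mathbb B_{r'\cdot r}\cap G_p$, on which the homomorphism has the constant value $(r')^C(c)$.

For the second item, if the homomorphisms agree on $t\in G_p$, then they agree on all trees $r\cdot t$. These are dense in $G_p$. ∎

**Lemma 6.3.** *Let $h$ be a tame homomorphism into $C$, and let $o\colon C\to\mathcal P(Q)$. Then $t\mapsto H_i(o\circ h[t])(\varepsilon)$ is tame for every $i$.*

*Proof.* We use induction on $i$, for all $C$, $h$, and $o$ at once. The case $i=0$ is clear. We treat odd $i$. The even case is the same with the order on valuations reversed.

*An iteration.* Fix $t$ and put $Y=o\circ h[t]$. Call a valuation $Z$ *admissible* if it agrees with $Y$ on $Q_{>i}$ and
$$Z\subseteq H_i(Y),\qquad Z\subseteq\Delta_i(Z),\qquad Z\subseteq H_{i-1}(Z).$$
The least valuation $Y_0$ that agrees with $Y$ on $Q_{>i}$ is admissible. So is any increasing union of admissible valuations.

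If $Z$ is admissible, then so are $\Delta_iZ$ and $H_{i-1}Z$. In view of monotonicity, idempotence, and Lemma 4.2, only two inclusions need checking.

- $\Delta_iZ\subseteq H_{i-1}\Delta_iZ$. On $Q_{\ge i}$ the two sides agree. On $Q_{<i}$ we have $\Delta_iZ\subseteq\Delta_iH_{i-1}Z=H_{i-1}Z\subseteq H_{i-1}\Delta_iZ$.
- $H_{i-1}Z\subseteq\Delta_iH_{i-1}Z$. On $Q_{<i}$ the two sides agree. On $Q_{\ge i}$ we have $H_{i-1}Z=Z\subseteq\Delta_iZ\subseteq\Delta_iH_{i-1}Z$.

We obtain admissible valuations $Y_0\subseteq Z_0\subseteq Y_1\subseteq Z_1\subseteq\cdots$ by putting
$$Z_k=\bigcup_n\Delta_i^n(Y_k),\qquad Y_{k+1}=H_{i-1}(Z_k).$$
The construction commutes with passing to subtrees. Hence $Y_k=y_k[t]$ and $Z_k=z_k[t]$ for functions $y_k,z_k\colon\mathcal T_\Gamma\to\mathcal P(Q)$.

At each node the union defining $Z_k$ stabilises after finitely many steps, so $\Delta_i(Z_k)=Z_k$. Therefore all the maps $(h,z_k)$ are homomorphisms into the same algebra $C'$, given by (2).

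*Each stage is tame.* The function $y_0$ is tame. Suppose that $y_k$ is tame, and choose $G_p$ on which $h$ and $y_k$ are continuous. The functions $f_n(t)=\Delta_i^n(y_k[t])(\varepsilon)$ increase to $z_k$. They are continuous on $G_p$, since each depends on finitely many labels and finitely many values $y_k(t.v)$.

Choose $t_0\in G_p$ such that $z_k(t_0)$ is maximal among the values of $z_k$ on $G_p$, and choose $n$ with $f_n(t_0)=z_k(t_0)$. On some neighbourhood $\mathbb B_r\cap G_p$ of $t_0$, both $h$ and $f_n$ are constant. There $z_k\supseteq z_k(t_0)$, so by maximality $z_k$ is constant as well.

By Lemma 6.2(1), the homomorphism $(h,z_k)$ is tame. The induction hypothesis for $i-1$, applied to $(h,z_k)$ and $o'$, shows that $y_{k+1}$ is tame.

*The iteration stops.* Choose $G_p$ on which $(h,z_0),\dots,(h,z_{|Q|+1})$ are all continuous, and take any $t_0\in G_p$. For some $k\le|Q|$ we have $z_k(t_0)=z_{k+1}(t_0)$. By Lemma 6.2(2), $z_k=z_{k+1}$ on $G_p$.

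As $G_p$ is closed under subtrees, $Z_k=Y_{k+1}=Z_{k+1}$ for every $t\in G_p$. Thus $Z_k$ is an $i$-candidate contained in $H_i(Y)$, and it equals $H_i(Y)$ by Lemma 4.2. So the function in the statement agrees with $z_k$ on $G_p$. ∎

*Proof of Theorem 6.1.* Take an automaton for $L$. Lemma 6.3, with $i=d$ and a one-element algebra, shows that $\mathrm{type}$ is continuous on some $G_p$, where we may assume $p\neq\Box$. It is therefore constant on some $\mathbb B_r\cap G_p$. For $e=r\cdot p$ we obtain a set $R_*\subseteq Q$ such that
$$\mathrm{type}(t)=R_*\quad\text{for all }t\in\mathbb B_e\cap G_e.\tag{4}$$
For given $e$ and $R_*$, statement (4) is an MSO sentence. So a pair satisfying it can be found by enumeration.

The sets $\mathbb B_{r\cdot e}$, where $r$ ranges over all prefixes, cover $G_e$. By (4), every tree in $\mathbb B_{r\cdot e}\cap G_e$ has type $r^{\mathcal P(Q)}(R_*)$. Let $U$ be the union of those $\mathbb B_{r\cdot e}$ for which this type contains $q_I$. Then $U$ is open and MSO-definable, and it agrees with $L$ on $G_e$.

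Each set $\mathbb B_{r\cdot e}\cap G_e$ is non-meagre, and is either contained in $L$ or disjoint from it. So condition 1 implies condition 2, both for $L$ and for its complement. Condition 2 clearly implies 3, and 3 implies 1 because the rich trees are comeagre. ∎

We can now say exactly when Staiger's theorem holds for trees.

**Corollary 6.4.** *Let $\mu$ be the completion of a Borel probability measure on $\mathcal T_\Gamma$. The following conditions are equivalent:*

1. *a regular set is $\mu$-null if and only if it is meagre;*
2. *$\mu$ is positive on every base set, and $\mu$-almost every tree is rich.*

*Proof.* Base sets are regular and non-meagre, and the complements of the countably many sets $G_p$ are regular and meagre. So 1 implies 2. Conversely, by Theorem 6.1, a meagre regular set contains no rich tree, whereas a non-meagre one contains all rich trees of some base set. ∎

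For one given language, a finite-state perturbation of the uniform measure suffices. Extend the prefix $e$ of Theorem 6.1 to a prefix $e'$ with all ports at one depth $n$, and cut the binary tree into blocks of $n$ levels. Let $\mu_\eta$ label the blocks independently: uniformly at random with probability $\eta$, and according to $e'$ otherwise. Thus $\mu_1$ is the uniform measure.

**Corollary 6.5.** *If $0<\eta<2^{-n}$, then $\mu_\eta(L)=0$ if and only if $L$ is meagre, and $\mu_\eta(L)=1$ if and only if $L$ is comeagre.*

*Proof.* The expected number of descending paths of $k$ uniformly labelled blocks that start at a given block is at most $(2^n\eta)^k$, which tends to $0$. Hence $\mu_\eta(G_e)=1$. Moreover, $\mu_\eta$ is positive on base sets. So each set $\mathbb B_{r\cdot e}\cap G_e$ from the proof of Theorem 6.1 has positive measure, and both claims follow. ∎

## 7. Complexity of deciding the category

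**Theorem 7.1.** *Deciding whether the language of an alternating parity automaton is comeagre is EXP-complete, and so is deciding whether it is meagre. Both problems are EXP-hard already for non-deterministic safety automata.*

### 7.1. Upper bound

Let $e$ and $R_*$ satisfy (4), and let $\mathcal G=\{\mathrm{type}(t)\mid t\in G_e\}$. By Theorem 6.1, the language is comeagre if and only if every member of $\mathcal G$ contains $q_I$. It is meagre if and only if no member does.

The set $\mathcal G$ is the subalgebra of $\mathcal P(Q)$ generated by $R_*$. It is also generated by any other of its members, because $\mathrm{type}(e\cdot t)=R_*$ for all $t\in G_e$. So it suffices to find one member of $\mathcal G$. We obtain it as the type of a periodic tree, without computing $e$.

Define an algebra on $D=\mathcal P(Q\times\{1,\dots,d\})$. For $Z\in D$ write $Z^m=\{q\mid(q,m)\in Z\}$, and put
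$$(q,m)\in a^D(Z_0,Z_1)\iff q\in\delta_a\big(Z_0^{m'},Z_1^{m'}\big),\quad\text{where }m'=\max(m,\Omega(q)).$$

**Lemma 7.2.** *For a prefix $f\ne\Box$, the set $\mathrm{type}(f^\omega)$ depends only on the map $f^D\colon D\to D$. It can be computed from the table of this map in time exponential in the size of the automaton.*

*Proof.* Consider the acceptance game inside $f$, started in a state $q$. By induction on $f$, we have $(q,m)\in f^D(Z)$ exactly when Eve can ensure that Adam gets stuck or that a port is reached in a state $q'$ with $(q',m')\in Z$. Here $m'$ is the maximum of $m$ and the priorities seen before the port.

Now consider the following finite parity game. In state $q$, Eve chooses $Z$ with $(q,1)\in f^D(Z)$, and Adam chooses $(q',m)\in Z$. The round has priority $m$, and the play continues from $q'$.

A winning strategy for Eve in this game yields one on $f^\omega$, by composing her strategies in successive copies of $f$. Conversely, suppose that she has a winning strategy on $f^\omega$. She can then announce the set of outcomes $(q',m)$ that it allows in the current copy, and continue it from a play realising Adam's choice.

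Hence she wins from $q$ if and only if $q\in\mathrm{type}(f^\omega)$. The game has $2^{O(|Q|d)}$ positions and $d$ priorities, so fixpoint iteration solves it in time $2^{O(|Q|d^2)}$. ∎

Call a prefix $f\neq\Box$ *saturated* if $g^D$ is injective on the image of $f^D$ for every prefix $g$. The next proof is the familiar argument about transformations of minimal rank in a finite semigroup.

**Lemma 7.3.** *If $f$ is saturated, then $\mathrm{type}(f^\omega)\in\mathcal G$.*

*Proof.* Let $I$ be the image of $f^D$, let $n=|D|!$, and let $k=f^n$ be the $n$-fold product of $f$. The map $f^D$ permutes $I$. Hence $k^D$ has image $I$ and is the identity on $I$.

Put $g=k\cdot e\cdot k$. The map $g^D$ also permutes $I$, and $g^D=g^D\circ k^D$. Therefore $(g^n)^D=k^D$. By Lemma 7.2,
$$\mathrm{type}(f^\omega)=\mathrm{type}(k^\omega)=\mathrm{type}\big((g^n)^\omega\big)=\mathrm{type}(g^\omega).$$
Every branch of $g^\omega$ enters infinitely many copies of $e$, so $g^\omega\in G_e$. ∎

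*Proof of the upper bound in Theorem 7.1.* We compute the table of $f^D$ for a saturated $f$. Start with $f=a(\Box,\Box)$ for any letter $a$.

For each pair $x\ne y$ in the image of $f^D$, generate the subalgebra of $D^2$ from $(x,y)$. Its elements are exactly the pairs $(g^D(x),g^D(y))$. With each element store the table of one witnessing map $g^D$. The table for $a(g_0,g_1)$ is computed pointwise from those for $g_0$ and $g_1$, so the prefixes themselves are never written down.

If a pair with equal coordinates appears, replace $f$ by $g\cdot f$ for its witness $g$, and repeat. This makes the image smaller. After at most $|D|$ repetitions, $f$ is saturated. The total time is polynomial in $|D|$ and the size of the automaton.

Finally, compute $\mathrm{type}(f^\omega)$ by Lemma 7.2, generate $\mathcal G$ from it, and check which members contain $q_I$. ∎

### 7.2. Lower bound

*Proof of the lower bound in Theorem 7.1.* It is EXP-hard to decide whether the language $L$ of a non-deterministic safety automaton has uniform measure $1$ [14, Section 7.3]. Such a language is closed, so having measure $1$ and being comeagre are both equivalent to $L=\mathcal T_\Gamma$.

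For meagreness, consider
$$L'=\{t\mid t.(0^n1)\in L\text{ for all }n\}.$$
It is recognised by a safety automaton with one additional state. If $L=\mathcal T_\Gamma$, then $L'=\mathcal T_\Gamma$. Otherwise the closed set $L'$ contains no base set, so it is nowhere dense. ∎

## 8. Conclusions and future work

Over the binary tree, adding the category quantifier changes neither the expressive power of MSO nor its decidability, even when the quantifier is relativised to a definable subspace. Together with [11] and [12], this settles decidability for both meanings of "almost all trees". For a single regular set both are decidable. As a quantifier, category is decidable and measure is not.

We have not determined the cost of the elimination. The number of quantifier alternations in $\theta_d$ grows with $d$, so the direct translation back to an automaton is expensive. It would be interesting to know whether an alternating automaton of exponential size always suffices.

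The proof of Theorem 6.1 uses the absence of parameters to stop the iteration after finitely many steps. We do not know whether every regular relation with comeagre sections contains a regular relation whose sections are dense $G_\delta$ sets.
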